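# The sharp Jacobian bound for equivariant maps between hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a Kleinian group with critical exponent $\delta$, and let $\rho$ be a non-elementary representation of $\Gamma$ in $\operatorname{Isom}(\mathbb H^n)$. By work of Besson–Courtois–Gallot and Francaviglia, there is a $\rho$-equivariant map whose $p$-Jacobian is at most $(\delta/(p-1))^p$ for $p\ge3$. We show that the exponent $p$ can be replaced by $(p+1)/2$, and by no smaller number. More precisely, we obtain the bound $\big(p\delta^2/((p-1)^2(\delta+1))\big)^{p/2}$. It is optimal for every $\delta\ge p-1$ when the source may be infinite-dimensional. Equality in the resulting volume inequality characterises the exotic representations of Monod and Py.

## 1. Introduction

For a group $\Gamma$ of isometries of a space $X$, the critical exponent is
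$$\delta=\delta(\Gamma)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}<\infty\Big\}.$$
For a $C^1$ map $F$, let $\operatorname{Jac}_pF(x)$ be the supremum of $|dF(e_1)\wedge\dots\wedge dF(e_p)|$ over orthonormal $p$-frames at $x$. A representation in $\operatorname{Isom}(\mathbb H^n)$ is *non-elementary* if it preserves no subset of $\partial\mathbb H^n$ with one or two points. Throughout, $2\le n<\infty$.

### Previous results

**Theorem** (Francaviglia [F, Theorem 1.2]). *Let $\Gamma<\operatorname{Isom}(\mathbb H^k)$ be infinite and discrete, and let $\rho:\Gamma\to\operatorname{Isom}(\mathbb H^n)$ be non-elementary. There is a smooth $\rho$-equivariant map $F:\mathbb H^k\to\mathbb H^n$ with*
$$\operatorname{Jac}_pF\le\Big(\frac{\delta}{p-1}\Big)^p\qquad(p\ge3).\tag{1}$$
*If equality holds on a $p$-plane, then $dF$ is a homothety on that plane.*

Besson, Courtois and Gallot [BCG99] had proved this for isomorphisms of convex cocompact groups, and in general with $(1+\varepsilon)\delta$ in place of $\delta$.

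When $\delta<p-1$, one can do better by precomposing with equivariant self-maps that contract $p$-volume. Kapovich [Ka] iterated the self-maps of [BCG08], which have $\operatorname{Jac}_p\le((\delta+1)/p)^p$. The natural flow of Connell, McReynolds and Wang [CMW] has $\operatorname{Jac}_p\le e^{-\delta(p-1-\delta)t}$ at time $t$. These self-maps give no gain when $\delta>p-1$. In that range, (1) is to my knowledge the best bound known for general $\Gamma$ and $\rho$.

### New results

Put
$$\Lambda(s)=\frac{s^2}{s+1},\qquad J_p(s)=\Big(\frac{p\,\Lambda(s)}{(p-1)^2}\Big)^{p/2}=\Big(\frac{s}{p-1}\Big)^p\Big(\frac{p}{s+1}\Big)^{p/2}.$$
The function $J_p$ is increasing and $J_p(p-1)=1$. The arithmetic–geometric mean inequality, applied to $1$ and $p-1$ copies of $s/(p-1)$, gives
$$J_p(s)\le\Big(\frac s{p-1}\Big)^{(p+1)/2}.\tag{2}$$

**Theorem A.** *Let $k<\infty$, let $\Gamma<\operatorname{Isom}(\mathbb H^k)$ be discrete, and let $\rho:\Gamma\to\operatorname{Isom}(\mathbb H^n)$ be non-elementary. There is a smooth $\rho$-equivariant map $F:\mathbb H^k\to\mathbb H^n$ such that, for all $p\ge3$,*
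$$\operatorname{Jac}_pF\le J_p(\delta)\le\Big(\frac{\delta}{p-1}\Big)^{(p+1)/2}.$$
*If the Jacobian of $F$ on a $p$-plane equals $J_p(\delta)$, then $dF$ is a homothety on that plane.*

This is strictly better than (1) whenever $\delta>p-1$, and it lowers the order of growth from $\delta^p$ to $\delta^{p/2}$. The next two theorems show that it is optimal.

**Theorem B.** *Let $p\ge3$ and $\alpha<(p+1)/2$. There are a discrete group $\Gamma<\operatorname{Isom}(\mathbb H^{p+1})$ with $\delta>p-1$, and an isomorphism $\rho$ from $\Gamma$ onto a cocompact lattice of $\operatorname{Isom}(\mathbb H^p)$, such that every $\rho$-equivariant $C^1$ map $F$ has*
$$\sup\operatorname{Jac}_pF>\Big(\frac\delta{p-1}\Big)^\alpha .$$

Let $\mathbb H^\infty$ be the separable infinite-dimensional real hyperbolic space. Define
$$\mathcal J_p(\delta)=\sup_{\Gamma,\rho}\ \inf_F\ \sup_x\ \operatorname{Jac}_pF(x).$$
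Here $\Gamma$ runs over subgroups of $\operatorname{Isom}(\mathbb H^k)$, $k\le\infty$, with critical exponent $\delta<\infty$. The representation $\rho$ takes values in any $\operatorname{Isom}(\mathbb H^n)$, and $F$ runs over smooth $\rho$-equivariant maps.

**Theorem C.** *Let $p\ge3$. Then $\mathcal J_p(\delta)=J_p(\delta)$ for $\delta\ge p-1$, and $\mathcal J_p(\delta)=0$ for $\delta<p-1$.*

The vanishing for $\delta<p-1$ uses a different map from Theorem A. It comes from the argument of [Ka, CMW] and is included for completeness.

The extremal examples are due to Monod and Py [MP, Theorems B and C]. For $0<t<1$ they construct a representation $j_t:\operatorname{Isom}(\mathbb H^p)\to\operatorname{Isom}(\mathbb H^\infty)$ that preserves no proper closed hyperbolic subspace. They also construct a smooth equivariant map $f_t:\mathbb H^p\to\mathbb H^\infty$ with
$$f_t^*g=\frac{t(t+p-1)}p\,g,\qquad \sup_{y,y'}\big|d(f_ty,f_ty')-t\,d(y,y')\big|<\infty.\tag{3}$$
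For $t=1$, let $f_1$ be a totally geodesic embedding and $j_1$ the standard inclusion.

**Theorem D.** *Let $M=\mathbb H^p/\Gamma$ be a closed oriented hyperbolic manifold, $p\ge2$. Suppose that $\Gamma$ also acts isometrically on $\mathbb H^k$, $k\le\infty$, with critical exponent $\delta<\infty$. Let $h:\mathbb H^p\to\mathbb H^k$ be smooth and equivariant, and let $\operatorname{vol}(h)$ be the volume of $(M,h^*g)$. Then*
$$J_p(\delta)\operatorname{vol}(h)\ge\operatorname{vol}(M).$$
*Equality holds for every $f_t$. Conversely, suppose that $p\ge3$, that $h$ is an immersion, and that equality holds. Then $t=(p-1)/\delta\le1$, and $h$ coincides with $f_t$ up to an equivariant diffeomorphism of $\mathbb H^p$ and an equivariant isometry between the closed hyperbolic subspaces spanned by the two images.*

For $p=2$ the inequality reads $\operatorname{area}(h)\ge\pi|\chi(M)|(\delta+1)/\delta^2$.

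Finally, the improvement persists in variable curvature.

**Theorem E.** *Let $X$ and $Y$ be finite-dimensional Hadamard manifolds of dimension at least $2$, with $-1\le\sec_X\le0$ and $\sec_Y\le-1$. Let $\Gamma<\operatorname{Isom}(X)$ be discrete, let $\rho:\Gamma\to\operatorname{Isom}(Y)$ be any representation, and let $s>\delta(\Gamma)$. There is a $\rho$-equivariant $C^1$ map $F:X\to Y$ with $\operatorname{Jac}_pF\le J_p(s)$ for all $p\ge3$.*

### The method

The natural map sends $x$ to the barycentre of a probability measure depending on $x$. Its Jacobians are controlled by the Fisher information of this family of measures. The proof of (1) uses only that this quadratic form has *trace* at most $\delta^2$. We reparametrise the family so that *every eigenvalue* is at most $\delta^2/(\delta+1)$.

For a lattice, this eigenvalue bound holds without reparametrisation, because the visual measure is isotropic. Obtaining it for every group is the main new step (Proposition 3).

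## 2. The barycentre estimate

This section recasts the argument of [BCG95, BCG99] in the form we need.

Let $Y$ be a finite-dimensional Hadamard manifold with $\sec\le-1$. Its Busemann functions $B_\theta$, normalised at a base point, are $C^2$. Their Hessians are locally uniformly bounded and satisfy $\nabla^2B_\theta\ge g-dB_\theta^2$ [HI].

Call a probability measure $\beta$ on $\partial Y$ *stable* if each of its atoms has mass less than $1/2$. For such $\beta$, consider the convex function $\int B_\theta\,d\beta(\theta)$. Along a ray to $\zeta$ it has asymptotic slope $1-2\beta(\{\zeta\})>0$, so it is proper. Its Hessian is positive definite, since $\beta$ is not carried by two points. Its unique critical point is the barycentre $\operatorname{bar}(\beta)$, which is equivariant under isometries.

Let $X$ be a Riemannian manifold, possibly modelled on a Hilbert space. Let $(\Omega,\eta)$ be a $\sigma$-finite measure space with a measurable map $\theta:\Omega\to\partial Y$. Let $x\mapsto q_x\in L^1(\eta)$ be a $C^1$ family of positive probability densities. For $e\in T_xX$, set
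$$P_x=q_x\eta,\qquad \sigma_e=\frac{dq_x(e)}{q_x},\qquad I_x(e)=\int\sigma_e^2\,dP_x .$$
The quadratic form $I_x$ is the *Fisher information*.

**Lemma 1.** *Suppose that every $\theta_*P_x$ is stable, and that $I_x(e)\le\Lambda|e|^2$ for a constant $\Lambda>0$. Then $F(x)=\operatorname{bar}(\theta_*P_x)$ is $C^1$. It is smooth if $Y=\mathbb H^n$ and $x\mapsto q_x$ is smooth. For $p\ge3$,*
$$\operatorname{Jac}_pF\le\Big(\frac{p\Lambda}{(p-1)^2}\Big)^{p/2}.$$
*If equality holds on a $p$-plane $E\subset T_xX$, then $dF|_E$ is a homothety, and every $e\in E$ satisfies*
$$I_x(e)=\Lambda|e|^2,\qquad \sigma_e=-(p-1)\,dB_\theta(dF(e))\quad P_x\text{-a.e.}\tag{4}$$

*Proof.* The map $F$ is defined by the equation $\int (dB_\theta)_{F(x)}\,q_x\,d\eta=0$. The implicit function theorem gives its regularity. On $T_{F(x)}Y$, put
$$K=\int\nabla^2B_\theta\,dP_x,\qquad H=\int dB_\theta^2\,dP_x .$$
Differentiating the equation and applying Cauchy–Schwarz gives
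$$K(dF(e),v)=-\int\sigma_e\,dB_\theta(v)\,dP_x,\qquad |K(dF(e),v)|\le\sqrt{\Lambda H(v,v)}\;|e|.\tag{5}$$

Let $E$ be a $p$-plane on which $L=dF|_E$ is injective. Restrict $K$ and $H$ to $L(E)$ and regard them as symmetric operators. Then $K>0$, $K\ge \mathrm{Id}-H$ and $\operatorname{tr}H\le1$. By (5), $H>0$, and the operator $T=\Lambda^{-1/2}H^{-1/2}KL$ has norm at most $1$. Hence
$$|\det L|\le\Lambda^{p/2}\frac{(\det H)^{1/2}}{\det(\mathrm{Id}-H)}.$$

By [BCG95, Appendix B], if $p\ge3$ and $H>0$ has trace $1$, the last fraction is at most $(p/(p-1)^2)^{p/2}$, with equality only for $H=\mathrm{Id}/p$. The fraction is strictly increasing in each eigenvalue of $H$, so the same statement holds when $\operatorname{tr}H\le1$. This proves the bound.

In the equality case, $H=\frac1p\mathrm{Id}$, $K=\frac{p-1}p\mathrm{Id}$, and $T$ is an isometry. Thus $\frac{(p-1)^2}p|Le|^2=\Lambda|e|^2$, so $L$ is a homothety. By (5),
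$$0\le\int\big(\sigma_e+(p-1)dB_\theta(Le)\big)^2dP_x=I_x(e)-\Lambda|e|^2\le0 .$$
This proves (4). ∎

## 3. Conformal measures

In Sections 3–6, $X=\mathbb H^k$ with $k\le\infty$, and $Y=\mathbb H^n$.

Let $\mathcal H$ be a separable real Hilbert space of dimension $k$. On $\mathbb R\oplus\mathcal H$, set $[u,v]=u_0v_0-\langle\vec u,\vec v\rangle$, and let $C=\{v:v_0\ge|\vec v|\}$ be the closed future cone. Then
$$X=\{x\in C:[x,x]=1\},\qquad \cosh d(x,x')=[x,x'] .$$
The metric on $T_xX=x^\perp$ is $\langle\cdot,\cdot\rangle=-[\cdot,\cdot]$. Isometries of $X$ are restrictions of bounded linear operators preserving $C$ and the form. Put $o=(1,0)$.

Let $Z=\{\xi\in C:\xi_0=1\}$. This is the closed unit ball of $\mathcal H$, and we give it the weak topology, in which it is compact and metrisable. Isometries act on $Z$ by the homeomorphisms $\xi\mapsto\gamma\xi/[o,\gamma\xi]$. For $v\in\operatorname{int}C$, the function $[v,\cdot]$ is continuous and positive on $Z$, and $v\mapsto[v,\cdot]^{-s}$ is smooth for the uniform norm.

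Fix $\Gamma<\operatorname{Isom}(X)$ with $\delta<\infty$, and a representation $\rho:\Gamma\to\operatorname{Isom}(Y)$. Following [F], we use measures on a product, here $\Omega=Z\times\partial Y$ with the diagonal action.

Let $s>0$. A probability measure $\eta$ on $\Omega$ is *$s$-conformal* if the measures $\eta_x=[x,\xi]^{-s}\eta$ satisfy $\gamma_*\eta_x=\eta_{\gamma x}$ for all $\gamma\in\Gamma$ and $x\in X$. It is *admissible* if, in addition:

* its $Z$-marginal $\mu$ is not a Dirac mass at a null vector;
* for every $x$, the $\partial Y$-marginal of $\eta_x/\|\eta_x\|$ is stable.

If $\rho(\Gamma)$ fixes no point of $Y$, the second condition implies the first. Indeed, if $\mu$ is a Dirac mass, then $\eta$ is $\Gamma$-invariant, so the barycentre of its $\partial Y$-marginal is fixed.

Fix a non-atomic probability measure $\nu$ on $\partial Y$, and write $\operatorname{Dir}$ for Dirac masses. Whenever $c(s)=\sum_\gamma[o,\gamma o]^{-s}$ is finite, and in particular for $s>\delta$, set
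$$\eta^s=\frac1{c(s)}\sum_{\gamma\in\Gamma}[o,\gamma o]^{-s}\,\operatorname{Dir}\Big(\frac{\gamma o}{[o,\gamma o]}\Big)\otimes\rho(\gamma)_*\nu.\tag{6}$$
The weights in $\eta^s_x$ are $[x,\gamma o]^{-s}/c(s)$, so $\eta^s$ is $s$-conformal. It is clearly admissible.

If $\delta>0$, every weak limit of $\eta^s$ as $s\downarrow\delta$ is $\delta$-conformal, because $[x,\cdot]^{-s}\to[x,\cdot]^{-\delta}$ uniformly on $Z$.

**Lemma 2.** *Suppose that $k<\infty$, that $\rho$ is non-elementary, and that $\rho(\Gamma)$ fixes no point of $Y$. Then $\delta>0$, and an admissible $\delta$-conformal measure exists.*

*Proof.* First, $\rho(\Gamma)$ has no finite orbit in $\partial Y$. Such an orbit would have at least three points, and the barycentre of its uniform measure would be fixed.

It follows that a $\rho(\Gamma)$-invariant probability measure on $\partial Y$ would be non-atomic, and would again give a fixed point. So $\Gamma$ is not amenable. It is therefore a non-elementary Kleinian group, and $\delta>0$.

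If $c(\delta)<\infty$, take $\eta^\delta$. Otherwise, let $\eta$ be a weak limit of $\eta^s$ as $s\downarrow\delta$. Since $c(s)\to\infty$, its marginal $\mu$ is carried by $\partial X$, where it defines a $\delta$-conformal density. The Hopf–Tsuji–Sullivan theorem ([Su]; [R, Théorème 1.7]) states that, because the Poincaré series diverges at $\delta$, the action of $\Gamma$ on $(\partial X\times\partial X,\mu\otimes\mu)$ is ergodic.

We rule out atoms by a standard argument (compare [BM]). Disintegrate $\eta$ over $\mu$ into probability measures $\lambda_\xi$ on $\partial Y$. The density $d\gamma_*\eta/d\eta$ depends only on $\xi$, so $\lambda_{\gamma\xi}=\rho(\gamma)_*\lambda_\xi$ almost everywhere.

Let $A$ be the set of atoms of the $\partial Y$-marginal $\beta$ of $\eta$. It is countable and invariant. The map
$$f:\partial X\to\ell^2(A),\qquad f(\xi)=(\lambda_\xi(\{a\}))_{a\in A},$$
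is equivariant. By ergodicity, $\|f(\xi)-f(\xi')\|$ is almost everywhere constant. Since $\ell^2(A)$ is separable, there are arbitrarily small balls whose preimages have positive measure, so this constant is $0$.

Thus $f$ is almost everywhere equal to its mean $(\beta(\{a\}))_{a\in A}$, and this vector is invariant. Its entries are positive and summable, so every orbit in $A$ is finite. Hence $A=\emptyset$, and $\eta$ is admissible. ∎

## 4. The main estimate

Let $s>0$, and let $\mu$ be a probability measure on $Z$ that is not a Dirac mass at a null vector. For $v\in C$, put
$$\phi(v)=\int[v,\xi]^{-s}\,d\mu(\xi)\in(0,\infty].$$
For $v\in\operatorname{int}C$, put
$$v^*=\int[v,\xi]^{-s-1}\,\xi\,d\mu(\xi).$$

The points of $X$ determined by $v$ and $v^*$ have a midpoint, and we use this midpoint as the new parameter. This is a Lorentzian analogue of Minty's parametrisation of a monotone graph and of Moreau's proximal map [Min, Mo].

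**Proposition 3.** *For each $x\in X$ there is a unique $v=v(x)\in\operatorname{int}C$ such that*
$$v=a(x+w),\qquad v^*=a(x-w)\tag{7}$$
*for some $a>0$ and some $w\in T_xX$ with $|w|<1$. The map $x\mapsto v(x)$ is smooth and commutes with every isometry preserving $\phi$. The probability densities $q_x(\xi)=[v(x),\xi]^{-s}/\phi(v(x))$ have Fisher information*
$$I_x(e)\le\frac{s^2}{s+1}\cdot\frac{|e|^2}{1+|w|^2}.\tag{8}$$

*Proof.* **Step 1: construction.** Let $R_xv=2[v,x]x-v$. This is the point reflection at $x$, and it preserves $C$ and the form. Equation (7) says exactly that $R_xv=v^*$.

The form $[R_xu,v]$ is a Hilbert inner product, since $[R_xv,v]=a^2+|z|^2$ for $v=ax+z$ with $z\in T_xX$. On $C$, consider
$$\mathcal E_x(v)=\tfrac12[R_xv,v]+\tfrac1s\phi(v).$$
This function is strongly convex and finite on $\operatorname{int}C$. It is lower semicontinuous by Fatou's lemma. It therefore has a unique minimiser $v$ on the closed convex set $C$. Since $\phi(v)<\infty$, we have $v\ne0$ and $[v,\xi]>0$ for $\mu$-almost every $\xi$.

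For $z\in C$, take the right derivative of $\mathcal E_x(v+\tau z)$ at $\tau=0$. Monotone convergence and minimality give
$$[R_xv,z]\ge\int[v,\xi]^{-s-1}[z,\xi]\,d\mu(\xi).$$
Suppose that $v$ is null, and take $z=R_xv$. The left side vanishes, so $[z,\xi]=0$ almost everywhere. This forces $\xi$ to be proportional to the null vector $z$ almost everywhere, contrary to the hypothesis on $\mu$. Hence $v\in\operatorname{int}C$.

On $\operatorname{int}C$, the equation $R_xv=v^*$ is the critical point equation of $\mathcal E_x$. By convexity it has exactly one solution. Uniqueness gives equivariance. The Hessian of $\mathcal E_x$ is coercive, so the implicit function theorem gives smoothness.

**Step 2: a formula for the Fisher information.** Take a curve $x(t)$ with $\dot x(0)=e$. Put $\ell(\xi)=[\dot v,\xi]/[v,\xi]$, and let $\mathbb E$ denote expectation for $q_x\mu$. Then
$$\sigma_e=-s(\ell-\mathbb E\ell),\qquad I_x(e)=s^2\operatorname{Var}\ell.\tag{9}$$
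Writing $\phi=\phi(v)$, the definition of $v^*$ gives
$$[v,v^*]=\phi,\qquad[\dot v,v^*]=\phi\,\mathbb E\ell,$$
$$[v,\dot v^*]=-(s+1)\phi\,\mathbb E\ell,\qquad[\dot v,\dot v^*]=-(s+1)\phi\,\mathbb E(\ell^2).$$
Therefore
$$(s+1)\operatorname{Var}\ell=\frac{[\dot v,v^*][v,\dot v^*]}{[v,v^*]^2}-\frac{[\dot v,\dot v^*]}{[v,v^*]}=-\frac{\partial^2}{\partial t_1\partial t_2}\Big|_{0}\log[v(t_1),v^*(t_2)].\tag{10}$$
The last expression is unchanged when $v$ and $v^*$ are multiplied by positive functions of $t$. By (7), we may replace them by $x+w$ and $x-w$.

**Step 3: the bound.** Let $w'\in T_xX$ be the covariant derivative of $w$ along the curve. Put
$$N=1+|w|^2\in[1,2),\qquad b=\langle w,e\rangle,\qquad c=\langle w,w'\rangle .$$
Differentiating $[w,x]=0$ gives $\dot w=w'+bx$. Hence
$$[x+w,x-w]=N,\qquad [e+\dot w,e-\dot w]=-|e|^2-b^2+|w'|^2,$$
$$[e+\dot w,x-w]=c+2b,\qquad [x+w,e-\dot w]=c-2b .$$
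Substitute these in (10) and use $c^2\le(N-1)|w'|^2$:
$$(s+1)\operatorname{Var}\ell=\frac{c^2-4b^2}{N^2}+\frac{|e|^2+b^2-|w'|^2}{N}\le\frac{|e|^2}N-\frac{|w'|^2+(4-N)b^2}{N^2}\le\frac{|e|^2}N .$$
Together with (9), this proves (8). ∎

**Corollary 4.** *An admissible $s$-conformal measure $\eta$ determines a smooth $\rho$-equivariant map $F:X\to Y$ with $\operatorname{Jac}_pF\le J_p(s)$ for all $p\ge3$. If equality holds on a $p$-plane at $x$, then $dF$ is a homothety on that plane, (4) holds, and $w(x)=0$.*

*Proof.* Apply Proposition 3 to the marginal $\mu$. The function $\phi$ is homogeneous and equals $\|\eta_x\|$ at $x\in X$, so it is $\Gamma$-invariant. Hence $v$ is equivariant.

The measure $P_x=q_x\eta$ is the normalisation of $\eta_{x'}$, where $x'=v(x)/[v(x),v(x)]^{1/2}$. So the family $P_x$ is equivariant and has stable $\partial Y$-marginals. Apply Lemma 1 with $\Lambda=\Lambda(s)$. In the equality case, (4) and (8) force $w(x)=0$. ∎

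## 5. Proofs of Theorems A and C

**Proof of Theorem A.** If $\rho(\Gamma)$ fixes a point of $\mathbb H^n$, take the constant map to that point. Its differential is a homothety of ratio $0$. Otherwise, combine Lemma 2, Corollary 4 and (2). ∎

The lower bounds rest on a degree argument. Let $M=\mathbb H^p/\Gamma$ be closed and oriented, and let $j:\Gamma\to\operatorname{Isom}(X)$ be an action with finite critical exponent. The kernel of $j$ is finite, hence trivial. Put $\rho=j^{-1}$.

If $h:\mathbb H^p\to X$ and $F:X\to\mathbb H^p$ are equivariant $C^1$ maps, then $F\circ h$ descends to a self-map of $M$ homotopic to the identity. It has degree one, so
$$\operatorname{vol}(M)\le\int_M|\operatorname{Jac}(F\circ h)|\le\big(\sup\operatorname{Jac}_pF\big)\operatorname{vol}(h).\tag{11}$$

**Proof of Theorem C.** Corollary 4 applies to $\eta^s$ for every $s>\delta$. Hence $\mathcal J_p(\delta)\le J_p(\delta)$.

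Suppose that $\delta\ge p-1$, and put $t=(p-1)/\delta$. Restrict $j_t$ to the fundamental group of a closed oriented hyperbolic $p$-manifold $M$. By (3), this action has critical exponent $(p-1)/t=\delta$, and
$$\frac{\operatorname{vol}(f_t)}{\operatorname{vol}(M)}=\Big(\frac{t(t+p-1)}p\Big)^{p/2}=\Big(\frac{(p-1)^2(\delta+1)}{p\,\delta^2}\Big)^{p/2}=\frac1{J_p(\delta)}.\tag{12}$$
By (11), $\mathcal J_p(\delta)\ge J_p(\delta)$.

Suppose instead that $\delta<s<p-1$, and take $\eta=\eta^s$. We argue as in [CMW]. The functions $b_\xi=\log[\cdot,\xi]$ on $X$ satisfy $|db_\xi|\le1$ and $\nabla^2b_\xi=g-db_\xi^2$. Consider the invariant function $u=\frac1s\log\phi|_X$. Taking expectations for $\eta_x/\|\eta_x\|$, we have
$$du=-\mathbb E\,db_\xi,\qquad \nabla^2u=-\mathbb E\nabla^2b_\xi+s\operatorname{Var}(db_\xi)\le-g+(s+1)\,\mathbb E(db_\xi^2).$$
So $|\nabla u|\le1$, and the trace of $\nabla^2u$ on any $p$-plane is at most $s+1-p<0$.

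The flow $G_\tau$ of $\nabla u$ is therefore complete and equivariant. By the first variation of volume, $\operatorname{Jac}_pG_\tau\le e^{(s+1-p)\tau}$ for $\tau\ge0$. With $F$ as in Corollary 4, $\operatorname{Jac}_p(F\circ G_\tau)$ tends uniformly to $0$ as $\tau\to\infty$. ∎

## 6. Proof of Theorem D

**The inequality.** For $p\ge3$, it follows from (11) and Theorem C.

For $p=2$, let $s>\delta$ and apply Proposition 3 to the $Z$-marginal of (6). Define
$$\Phi_x(\gamma)=[v(x),\gamma o]^{-s/2}\Big(\sum_{\gamma'\in\Gamma}[v(x),\gamma'o]^{-s}\Big)^{-1/2}.$$
This is a smooth equivariant map from $X$ to the unit sphere of $\ell^2(\Gamma)$, and
$$\|d\Phi(e)\|^2=\tfrac14I_x(e)\le\tfrac14\Lambda(s)|e|^2 .$$
Every smooth equivariant map from $\mathbb H^2$ to this sphere has area at least $\frac\pi4|\chi(M)|$ on a fundamental domain. This is the computation of the spherical volume of a surface ([BCG91]; see also [So, §1] and [CLS]).

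Applying it to $\Phi\circ h$ gives $\Lambda(s)\operatorname{vol}(h)\ge\pi|\chi(M)|$. Since $J_2=2\Lambda$ and $\operatorname{vol}(M)=2\pi|\chi(M)|$, letting $s\downarrow\delta$ proves the inequality.

For all $p\ge2$, the maps $f_t$ give equality by (12).

From now on $p\ge3$, and $h$ is an immersion giving equality. Theorem C and (11) imply $\delta\ge p-1$. Put $t=(p-1)/\delta$.

**An admissible measure at the exponent $\delta$.** Take a $\delta$-conformal weak limit $\eta^0$ of the measures (6) on $Z\times\partial\mathbb H^p$. Let $A$ be the countable invariant set of atoms of its second marginal. The stabiliser in $\Gamma$ of a point of $\partial\mathbb H^p$ is either trivial or generated by a loxodromic element. Define an equivariant family of probability measures $\lambda_\theta$ on $\partial\mathbb H^p$ as follows.

* If $\theta\notin A$, put $\lambda_\theta=\operatorname{Dir}(\theta)$.
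* On each free orbit $\Gamma\theta_0\subset A$, put $\lambda_{\gamma\theta_0}=\gamma_*\nu$.
* If $\theta\in A$ has nontrivial stabiliser, with other fixed point $\bar\theta$, put $\lambda_\theta=\frac12(\operatorname{Dir}(\theta)+\operatorname{Dir}(\bar\theta))$.

Then $\eta=\int\operatorname{Dir}(\xi)\otimes\lambda_\theta\,d\eta^0(\xi,\theta)$ is again $\delta$-conformal. The atoms of the second marginal of $\eta_x$ come in pairs of equal mass. If there are any, there are infinitely many, since they form an invariant set. So each carries less than half of the total mass, and $\eta$ is admissible. Let $F$ be the map given by Corollary 4.

**The equality case.** Both inequalities in (11) are now equalities. By continuity, $F$ has Jacobian $J_p(\delta)$ on every tangent plane of $h$. Thus $F\circ h$ is a local diffeomorphism. It induces a covering of $M$ homotopic to the identity, so it is a diffeomorphism. Reparametrise $h$ so that $F\circ h=\mathrm{id}$.

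At each point $x=h(y)$ we have $w=0$, so $v=v^*=ax$. Thus $\int\xi/[x,\xi]\,dP_x$ is a multiple of $x$. Pairing it with $x$ shows that
$$\int\frac{\xi}{[x,\xi]}\,dP_x=x.\tag{13}$$
Since $v(h(y))$ is proportional to $h(y)$ for all $y$, equations (9) and (13) give
$$d_y\log q_{h(y)}(\xi)=-\delta\,d_y\log[h(y),\xi].$$
By (4), the left side also equals $-(p-1)\,d_yB_\theta$ for $\eta$-almost every $(\xi,\theta)$. By continuity, this holds for all $y$ and all $(\xi,\theta)\in\operatorname{supp}\eta$. Integrating from any point $y_0$, we obtain on $\operatorname{supp}\eta$
$$\frac{q_{h(y)}}{q_{h(y_0)}}=e^{-(p-1)(B_\theta(y)-B_\theta(y_0))},\qquad\frac{[h(y),\xi]}{[h(y_0),\xi]}=e^{t(B_\theta(y)-B_\theta(y_0))}.$$

Integrate the first identity against $P_{h(y_0)}$. It shows that the hyperbolic Poisson integral, based at $y_0$, of the second marginal of $P_{h(y_0)}$ is identically $1$. A measure is determined by its Poisson integral, so this marginal is the visual measure $\nu_{y_0}$.

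Now integrate the second identity against $P_{h(y_0)}$ and use (13):
$$[h(y),h(y_0)]=\int e^{t(B_\theta(y)-B_\theta(y_0))}\,d\nu_{y_0}(\theta).$$
The right side does not involve $h$. The same argument applies to $f_t$, which also gives equality. So, after reparametrisation,
$$[h(y),h(y')]=[f_t(y),f_t(y')]\qquad\text{for all }y,y'.$$

The projections of the vectors $h(y)$ to the Hilbert space $h(y_0)^\perp$ therefore have the same Gram matrix as the projections of the vectors $f_t(y)$ to $f_t(y_0)^\perp$. Hence $h(y)\mapsto f_t(y)$ extends to a form-preserving isomorphism of the closed linear spans. It is equivariant because $h$ and $f_t$ are. ∎

## 7. Proof of Theorem B

We bend a closed hyperbolic $p$-manifold inside $\mathbb H^{p+1}$ and compare, to second order, the loss of volume with the gain in critical exponent.

By Millson [Mil], there is a closed oriented manifold $M=\mathbb H^p/\Gamma$ containing a closed, embedded, two-sided, totally geodesic hypersurface. By Johnson and Millson [JM, §5], bending along it gives a smooth path of representations $j_\varepsilon:\Gamma\to\operatorname{Isom}(\mathbb H^{p+1})$ with the following properties:

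* $j_0$ is the standard inclusion;
* $j_{-\varepsilon}$ is the conjugate of $j_\varepsilon$ by the reflection in $\mathbb H^p$;
* the tangent cocycle is nonzero in $H^1(\Gamma,\mathbb R^{1,p})$.

Below, a bar denotes the mean over $M$ or over $T^1M$, and $dv$ denotes the uniform probability measure on a unit tangent sphere. All error terms are uniform, because $M$ is compact.

**Step 1: equivariant immersions.** Choose a smooth compactly supported function $\chi\ge0$ on $\mathbb H^p$ with $\sum_\gamma\chi(\gamma^{-1}y)=1$. Let $h_\varepsilon(y)\in\mathbb H^{p+1}$ be the normalisation of the vector
$$\sum_{\gamma}\chi(\gamma^{-1}y)\,j_\varepsilon(\gamma)\gamma^{-1}y .$$
For small $\varepsilon$, this is a $j_\varepsilon$-equivariant immersion, and $h_0$ is the inclusion. Let $\mathbf n_\varepsilon$ be its unit normal.

By the reflection symmetry, $\partial_\varepsilon h_\varepsilon|_{0}=f\,\mathbf n_0$ for a smooth function $f$ on $\mathbb H^p$. The induced metric and second fundamental form descend to $M$ and have the expansions
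$$g_\varepsilon=g+\varepsilon^2m+O(\varepsilon^3),\qquad \mathrm{II}_\varepsilon=\varepsilon A+O(\varepsilon^2),\qquad A=\nabla^2f-fg,$$
for some symmetric tensor $m$.

The functions $f\circ\gamma-f$ are linear and represent the tangent cocycle. If $A$ vanished identically, $f$ would be linear and the cocycle would be a coboundary. So
$$a:=\overline{|A|^2}>0 .$$
Pushing $h_\varepsilon$ a distance $\varepsilon\psi$ along its normal, for a smooth function $\psi$ on $M$, replaces $f$ by $f+\psi$. All these statements remain valid after such a change.

**Step 2: choice of $f$.** Let $\varphi_t$ be the geodesic flow. For unit vectors $v$, put
$$\kappa(v)=A(v,v),\qquad r(v)=\int_0^\infty e^{-t}\kappa(\varphi_tv)\,dt .$$
Along the flow, $r'=r-\kappa$. We claim that $f$ can be chosen so that
$$\operatorname{tr}A=0,\qquad\overline{r^2}=\frac a{p(p+1)}.\tag{14}$$

Let $\xi\in\mathbb R^{1,p}$ be a nonzero future null vector. At $y\in\mathbb H^p$, write $\xi=[y,\xi](y+v)$ with $v\in T^1_y\mathbb H^p$, and put
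$$L_\xi(y)=[y,\xi]\,\big(f(y)+df(v)\big).$$
Differentiating gives $dL_\xi(e)=[y,\xi]\,A(e,v)$. Along a ray to $\xi$, the factor $[y,\xi]$ decays like $e^{-t}$. So $L_\xi$ has a limit $Q(\xi)$ along every such ray. The limit does not depend on the ray, since two rays to $\xi$ stay at bounded distance. The function $Q$ is homogeneous of degree one, and
$$Q(y+v)=f(y)+df(v)+r(v).\tag{15}$$

Let $\psi(y)=\int_{T^1_y}r\,dv$, which is $\Gamma$-invariant. The visual measure at $y$ has density $[y,y_0+v]^{-(p-1)}$ with respect to the visual measure at $y_0$. Hence, for any $y_0$,
$$(f+\psi)(y)=\int_{T^1_y}Q(y+v)\,dv=\int_{T^1_{y_0}}[y,y_0+v]^{-p}\,Q(y_0+v)\,dv.\tag{16}$$
In particular, $\psi$ is smooth. Replace $f$ by $f+\psi$, and let $A,m,a,\kappa,r$ refer to the new choice. The function $Q$ does not change, because $\psi$ and $d\psi$ are bounded. So (15) still holds, and the right side of (16) now represents $f$.

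Differentiate (16) twice along $y=\cosh t\,y_0+\sinh t\,e$, where $|e|=1$. Here $[y,y_0+v]=\cosh t-\langle e,v\rangle\sinh t$, so
$$A(e,e)=(p+1)\int\big(p\langle e,v\rangle^2-1\big)Q(y_0+v)\,dv=(p+1)\int\big(p\langle e,v\rangle^2-1\big)r(v)\,dv .$$
The second equality uses (15) and the fact that $p\langle e,v\rangle^2-1$ is orthogonal to affine functions of $v$.

Summing over an orthonormal eigenbasis of $A$ gives $\operatorname{tr}A=0$. Summing with the eigenvalues as weights gives
$$|A|^2=p(p+1)\int\kappa\, r\,dv .$$
Finally, invariance of the Liouville measure gives $\overline{rr'}=0$, that is, $\overline{r^2}=\overline{\kappa r}$. This proves (14).

**Step 3: the volume.** By the Gauss equation and (14),
$$\operatorname{Scal}(g_\varepsilon)=-p(p-1)-\varepsilon^2|A|^2+O(\varepsilon^3).$$
The linearisation of scalar curvature at $g$, applied to $m$, is $-\Delta\operatorname{tr}m+\operatorname{div}\operatorname{div}m+(p-1)\operatorname{tr}m$. Taking means gives $\overline{\operatorname{tr}m}=-a/(p-1)$. Therefore
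$$\frac{\operatorname{vol}(h_\varepsilon)}{\operatorname{vol}(M)}=1-\frac{a\,\varepsilon^2}{2(p-1)}+O(\varepsilon^3).\tag{17}$$
Define a continuous function on $T^1M$ by $\Psi(v)=\frac12\big(m(v,v)-r(v)^2\big)$. Its mean is
$$\overline\Psi=-\frac a{2p}\Big(\frac1{p-1}+\frac1{p+1}\Big)=-\frac a{p^2-1}.\tag{18}$$

**Step 4: distances.** Let $\varepsilon>0$ be small. Let $c$ be a unit speed geodesic of $\mathbb H^p$ with $c'(0)=v$, and put $\hat c=h_\varepsilon\circ c$. We claim that, for all $T\ge0$,
$$d(\hat c(0),\hat c(T))\ge T+\varepsilon^2\int_0^T\Psi(\varphi_tv)\,dt-C_1\varepsilon^3T,\tag{19}$$
with $C_1$ independent of $v$, $T$ and $\varepsilon$.

Write $\hat c'=\lambda\mathbf t$ with $|\mathbf t|=1$, and write $\mathbf n=\mathbf n_\varepsilon$. By Step 1,
$$\lambda=1+\tfrac12\varepsilon^2m(c',c')+O(\varepsilon^3),\qquad\nabla_t\mathbf t=\varepsilon\kappa\,\mathbf n+O(\varepsilon^2),\qquad\nabla_t\mathbf n=O(\varepsilon).$$
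Fix $C_0>0$ with $|\nabla_t\mathbf t|\le C_0\varepsilon$.

For $\zeta\in\partial\mathbb H^{p+1}$, put $U=-\nabla B_\zeta$ and $W=U-\mathbf t$ along $\hat c$. Since $\nabla^2B_\zeta=g-dB_\zeta^2$ and $\langle\mathbf t,U\rangle=1-\frac12|W|^2$,
$$\nabla_tW=\lambda\big(W-\tfrac12|W|^2U\big)-\nabla_t\mathbf t.\tag{20}$$
For small $\varepsilon$, it follows that $\frac d{dt}|W|>0$ whenever $|W|=2C_0\varepsilon$. So if $\zeta$ is chosen with $W(t_1)=0$, then $|W|\le2C_0\varepsilon$ for all $t\le t_1$. Letting $t_1\to\infty$ along a subsequence, we find $\zeta$ for which $|W|\le2C_0\varepsilon$ at all times.

Put $D=W-\varepsilon r\,\mathbf n$. Equation (20) and $r'=r-\kappa$ give $\nabla_tD=D+O(\varepsilon^2)$. Since $D$ is bounded as $t\to\infty$, solving this equation in a parallel frame gives $D=O(\varepsilon^2)$. Hence
$$-\frac d{dt}B_\zeta(\hat c)=\lambda\big(1-\tfrac12|W|^2\big)=1+\varepsilon^2\Psi(c')+O(\varepsilon^3).$$
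As $B_\zeta$ is $1$-Lipschitz, integrating proves (19).

**Step 5: the critical exponent.** Let $\delta_\varepsilon$ be the critical exponent of the action $j_\varepsilon$. For a bounded fundamental domain $\mathcal F$ of $\Gamma$, the Poincaré series at $s$ is comparable to
$$\int_{\mathcal F}\int_{\mathbb H^p}e^{-s\,d(h_\varepsilon y,h_\varepsilon y')}\,dy'\,dy .$$
In polar coordinates, this is at most a constant times
$$\int_0^\infty e^{(p-1)T}\int_{T^1M}e^{-s\,d(\hat c_v(0),\hat c_v(T))}\,d\mathrm{Liou}(v)\,dT.\tag{21}$$

Fix $\tau>0$. The large deviation upper bound for Anosov flows [Ki] gives constants $c_2,C_2>0$, independent of $\varepsilon$, such that
$$\mathrm{Liou}\Big\{v:\frac1T\int_0^T\Psi(\varphi_tv)\,dt\le\overline\Psi-\tau\Big\}\le C_2e^{-c_2T}.$$
Let $s\ge p-1$. By (19), this exceptional set contributes at most $C_2e^{(O(\varepsilon^2)-c_2)T}$ to the outer integrand in (21). This is integrable for small $\varepsilon$. The contribution of its complement is integrable as soon as
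$$s\big(1+\varepsilon^2(\overline\Psi-\tau)-C_1\varepsilon^3\big)>p-1 .$$
Since $\tau$ is arbitrary, (18) yields
$$\frac{\delta_\varepsilon}{p-1}\le1+\frac{a\,\varepsilon^2}{p^2-1}+o(\varepsilon^2).\tag{22}$$
In particular $\delta_\varepsilon$ is finite, so $j_\varepsilon$ is faithful with discrete image. By (17) and Theorem D, $\delta_\varepsilon>p-1$.

**Conclusion.** Take the group $j_\varepsilon(\Gamma)$ and the representation $\rho=j_\varepsilon^{-1}$. By (11) and (17), every equivariant $C^1$ map $F$ satisfies
$$\sup\operatorname{Jac}_pF\ge1+\frac{p+1}2\cdot\frac{a\,\varepsilon^2}{p^2-1}+O(\varepsilon^3).$$
If $\alpha<(p+1)/2$, then by (22) the right side exceeds $(\delta_\varepsilon/(p-1))^\alpha$ for all small $\varepsilon>0$. ∎

## 8. Proof of Theorem E

In variable curvature there is no linear model. We replace Proposition 3 by an average along the gradient flow of Section 5, run in the opposite direction.

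Put $b_\gamma=\log\cosh d(\cdot,\gamma o)$. These functions are smooth and satisfy $|db_\gamma|\le1$. Hessian comparison gives
$$0\le\nabla^2b_\gamma\le g-db_\gamma^2 .$$
Hence $u=\frac1s\log\sum_\gamma e^{-sb_\gamma}$ is a $\Gamma$-invariant $C^2$ function with $|\nabla u|\le1$.

The probability vectors $\pi_x(\gamma)=e^{-sb_\gamma(x)-su(x)}$ form an equivariant $C^1$ family in $\ell^1(\Gamma)$. Its derivative has norm at most $2s$, and its Fisher information is $I^0=s^2\operatorname{Var}(db_\gamma)$. Moreover,
$$\nabla^2u=-\mathbb E\nabla^2b_\gamma+s\operatorname{Var}(db_\gamma)\ge-g+(s+1)\operatorname{Var}(db_\gamma)=-g+\frac{I^0}{\Lambda(s)}.$$

Let $G_\tau$ be the flow of $-\nabla u$. It is complete, equivariant and $C^1$. For $z\in T_xX$, put $z_\tau=dG_\tau(z)$. Then $\frac d{d\tau}|z_\tau|^2=-2\nabla^2u(z_\tau,z_\tau)$, so
$$\frac d{d\tau}\big(e^{-2\tau}|z_\tau|^2\big)\le-\frac{2e^{-2\tau}}{\Lambda(s)}\,I^0(z_\tau).$$
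It follows that $|z_\tau|\le e^\tau|z|$ for $\tau\ge0$, and that
$$\int_0^\infty2e^{-2\tau}I^0(z_\tau)\,d\tau\le\Lambda(s)|z|^2.\tag{23}$$

Fix a non-atomic probability measure $\nu$ on $\partial Y$. On $\Omega=[0,\infty)\times\Gamma\times\partial Y$, take
$$\eta=2e^{-2\tau}d\tau\otimes\sum_\gamma\operatorname{Dir}(\gamma)\otimes\rho(\gamma)_*\nu,\qquad q_x(\tau,\gamma,\theta)=\pi_{G_\tau x}(\gamma).$$
The derivative of $x\mapsto\pi_{G_\tau x}\in\ell^1(\Gamma)$ has norm at most $2se^\tau$. By dominated convergence, $x\mapsto q_x\in L^1(\eta)$ is $C^1$.

The Fisher information of this family is the left side of (23). The $\partial Y$-marginals of the measures $q_x\eta$ are non-atomic and equivariant. Lemma 1, with $\Lambda=\Lambda(s)$, gives the required map. ∎

**Remark.** For a fixed finite $k$, Theorem B shows that the exponent $(p+1)/2$ is optimal as soon as $k\ge p+1$. We do not determine the exact optimal constant for each fixed finite $k$ and each $\delta>p-1$.

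## References

[BCG91] G. Besson, G. Courtois, S. Gallot, *Volume et entropie minimale des espaces localement symétriques*, Invent. Math. 103 (1991).

[BCG95] G. Besson, G. Courtois, S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995).

[BCG99] G. Besson, G. Courtois, S. Gallot, *Lemme de Schwarz réel et applications géométriques*, Acta Math. 183 (1999).

[BCG08] G. Besson, G. Courtois, S. Gallot, *Rigidity of amalgamated products in negative curvature*, J. Differential Geom. 79 (2008).

[BM] M. Burger, S. Mozes, *CAT(−1)-spaces, divergence groups and their commensurators*, J. Amer. Math. Soc. 9 (1996).

[CLS] R. Caniato, X. Li, A. Song, *Area rigidity for the regular representation of surface groups*, arXiv:2508.19480.

[CMW] C. Connell, D. B. McReynolds, S. Wang, *The natural flow and the critical exponent*, arXiv:2302.12665.

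[F] S. Francaviglia, *Constructing equivariant maps for representations*, Ann. Inst. Fourier 59 (2009); arXiv:math/0405028.

[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977).

[JM] D. Johnson, J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in Discrete Groups in Geometry and Analysis, Progr. Math. 67, Birkhäuser, 1987.

[Ka] M. Kapovich, *Homological dimension and critical exponent of Kleinian groups*, Geom. Funct. Anal. 18 (2009); arXiv:math/0701797.

[Ki] Y. Kifer, *Large deviations in dynamical systems and stochastic processes*, Trans. Amer. Math. Soc. 321 (1990).

[Mil] J. Millson, *On the first Betti number of a constant negatively curved manifold*, Ann. of Math. 104 (1976).

[Min] G. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962).

[Mo] J.-J. Moreau, *Proximité et dualité dans un espace hilbertien*, Bull. Soc. Math. France 93 (1965).

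[MP] N. Monod, P. Py, *An exotic deformation of the hyperbolic space*, Amer. J. Math. 136 (2014); arXiv:1201.0606.

[R] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. France 95 (2003).

[So] A. Song, *Random harmonic maps into spheres*, arXiv:2402.10287.

[Su] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979).
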